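# Realising Smale orders on surfaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iakovoglou characterised the finite partial orders that are Smale orders of structurally stable surface diffeomorphisms with trivial attractors and repellers. We give a short proof of his theorem from textbook tools. We encode the order in a graph on a surface. The diffeomorphism is then $\varphi_T\circ h\circ\varphi_T$, where $\varphi$ is the gradient flow of the graph and $h$ pushes some edges across neighbouring dual edges. In particular, it is isotopic to the identity.

## 1. Introduction

The basic sets of a structurally stable diffeomorphism carry the *Smale order*:
$$\Lambda\ge\Lambda'\iff W^u(\Lambda)\cap W^s(\Lambda')\neq\emptyset .$$
The diffeomorphism has *trivial attractors and repellers* if its minimal and maximal basic sets are periodic orbits.

Call a finite partially ordered set *connected* if its Hasse diagram is nonempty and connected. A finite partially ordered set $P$ satisfies the *connectivity condition* if $P_{<\alpha}$ is connected for every maximal $\alpha$, and $P_{>\omega}$ is connected for every minimal $\omega$.

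**Theorem** (Iakovoglou [4, Theorem 1.3]). *A finite partially ordered set $P$ is the Smale order of a structurally stable diffeomorphism with trivial attractors and repellers on a closed, not necessarily connected, surface if and only if $P$ satisfies the connectivity condition.*

### Previous work

Smale asked which orders occur [15, Problem 6.6]. If one requires only $\Omega$-stability and allows nontrivial attractors, every finite order occurs on a surface. This is proved in [4], and for connected orders also by Barinova, Gogulina and Pochinka [2].

The theorem above is the main result of [4], and I know of no proof other than the one given there. That proof uses the Bonatti–Langevin theory of domains of hyperbolic sets [3] in both directions. For sufficiency it also uses:

- the Masur–Smillie theorem on pseudo-Anosov maps with prescribed singularities [7];
- derived-from-Anosov surgery at those singularities;
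- a system of band gluings, corrected to satisfy a congruence modulo 8;
- further surgeries and transverse gluings of laminations, to create the relations between saddle sets.

### What is new

The proof below uses none of these. Necessity follows from the connectedness of a punctured plane. Sufficiency comes from one move on embedded graphs, its dual, and one formula for the diffeomorphism. The construction also gives the following refinement.

**Addendum.** *The surface can be taken orientable, and the diffeomorphism smooth and isotopic to the identity, with fixed sinks and sources. If $P$ is connected and $|P|\ge3$, the surface can be taken connected and of any genus $g\ge |P|^4/16$.*

Several ingredients are classical. Making a diffeomorphism structurally stable by compressing it along a handle decomposition is an idea of Smale [16] and Shub–Sullivan [14]. Coding orbits by a contraction on a space of sequences goes back to Shilnikov [12]; compare the anti-integrable limit [1]. We prove what we need from both methods. The correspondence between embedded graphs and gradient flows is well known; see [9] and [4, §6.3].

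### Standard results used

Besides elementary Morse theory [8], general position and the stable manifold theorem, we use three facts.

**(S1)** A diffeomorphism of a closed manifold is $C^1$ structurally stable if and only if it satisfies Axiom A and strong transversality [10, 11, 6].

**(S2)** In that case the nonwandering set $\Omega$ is, in a unique way, a finite disjoint union of compact invariant transitive sets, the basic sets. The sets $W^u(\Lambda)$ partition the manifold, and minimal basic sets are attractors. If $I$ is a downward closed family of basic sets, then $\bigcup_{\Lambda\in I}W^u(\Lambda)$ is closed. These are the spectral decomposition and filtration theorems [15, 13].

**(S3)** (Cone criterion [5, §6.4].) Let $K$ be a compact invariant set of a surface diffeomorphism $f$, with a continuous frame on $K$. Suppose that $Df$ maps the cone $|\xi_2|\le|\xi_1|$ strictly into itself and at least doubles the maximum norm of its vectors. Suppose that $Df^{-1}$ does the same for the cone $|\xi_1|\le|\xi_2|$. Then $K$ is hyperbolic.

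## 2. Necessity

Let $P$ be the Smale order of a diffeomorphism $f$ as in the theorem. Let $\omega$ be minimal, so that $\omega$ is an attracting periodic orbit. The set $B=W^s(\omega)\setminus\omega$ consists of punctured planes that $f$ permutes cyclically. Hence $B$ cannot be split into two nonempty invariant sets that are closed in $B$.

For each connected component $C$ of $P_{>\omega}$, put
$$B_C=B\cap\bigcup_{\Lambda\in C}W^u(\Lambda).$$
These finitely many sets are nonempty and invariant, and they partition $B$. Replacing $C$ by the downward closed family $C\cup(P\setminus P_{>\omega})$ does not change $B_C$. So $B_C$ is closed in $B$, by (S2). Therefore $P_{>\omega}$ has exactly one component.

For maximal elements, apply this to $f^{-1}$. ∎

## 3. A graph that encodes the order

From now on $P$ satisfies the connectivity condition. The letter $\alpha$ denotes a maximal element and $\omega$ a minimal one. The letters $s,t$ denote *intermediate* elements, meaning neither maximal nor minimal.

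If $\alpha>\omega$ with nothing in between, the condition forces $P_{<\alpha}=\{\omega\}$ and $P_{>\omega}=\{\alpha\}$. Then $\{\alpha,\omega\}$ is a component of $P$, and we realise it by a north–south diffeomorphism on a separate sphere. So we may assume that **there is an intermediate element between any $\alpha>\omega$.**

A *map* is a finite graph without isolated vertices, embedded in a closed oriented surface so that its faces are open discs. Loops, multiple edges and disconnected surfaces are allowed. Its *cells* are the vertices, open edges and faces. A *corner* is the sector between two consecutive half-edges at a vertex. It has a vertex, a face, and two edges, its *sides*, which may coincide.

A *labelling* $\ell$ assigns minimal elements to vertices, intermediate elements to edges, and maximal elements to faces, so that
$$\tau\subset\overline\sigma\ \Longrightarrow\ \ell(\tau)\le\ell(\sigma).$$
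A corner has *type* $(\alpha;s,t;\omega)$ if these are the labels of its face, its sides (in either order) and its vertex. Let *linked* be the equivalence relation on edges generated by being equally labelled sides of a corner.

All these notions are preserved if we pass to the dual map and reverse the order of $P$.

**Lemma 1.** *There is a labelled map such that:*

**(a)** *whenever $\alpha>s>\omega$ and $\alpha>t>\omega$, possibly with $s=t$, some corner has type $(\alpha;s,t;\omega)$;*

**(b)** *any two edges with the same label are linked;*

**(c)** *each maximal or minimal element labels exactly one cell.*

*Proof.* For each quadruple in (a), take a square with opposite sides identified. This is a torus with one face, two edges and one vertex, which we label $\alpha,s,t,\omega$. The disjoint union of these tori satisfies (a).

*The move.* Suppose that two edges $e,e'$ labelled $s$ lie on the boundaries of faces $F,F'$ labelled $\alpha$. Choose a corner of $F$ with side $e$ and a corner of $F'$ with side $e'$. Join them by a new edge $u$ labelled $s$, as follows.

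- If $F=F'$, draw $u$ inside $F$. This splits $F$ into two discs.
- If $F\ne F'$, join $F$ to $F'$ by a tube, respecting orientation, and draw $u$ along the tube. This merges $F$ and $F'$ into one disc, namely an annulus cut along $u$.

Label the resulting faces $\alpha$. We obtain a labelled map with the same vertices.

If the first chosen corner has sides $e,d$, it leaves behind corners with sides $e,u$ and $u,d$. The latter has the type of the old corner. The same holds at the other end of $u$. So (a) persists, linked edges stay linked, and $u$ is linked to both $e$ and $e'$.

The *dual move* is this move applied to the dual map. It splits a vertex or merges two vertices, and leaves the number of faces unchanged.

*Stage 1.* Apply the move or its dual as long as this is possible with $e,e'$ not linked. The number of linkage classes drops each time, so the process stops.

Now take any two edges $e,e'$ labelled $s$. Let $\alpha$ label a face bordering $e$, and let $\omega$ label an endpoint of $e'$. By (a), some edge $e''$ labelled $s$ borders a face labelled $\alpha$ and has an endpoint labelled $\omega$. Since the process has stopped, $e''$ is linked to $e$ and to $e'$. This proves (b), which further moves preserve.

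*Stage 2.* Apply the move or its dual as long as it can merge two faces or two vertices. The total number of faces and vertices drops each time, so this also stops.

Fix $\alpha$. By (a), each intermediate $s<\alpha$ appears on the boundary of a face labelled $\alpha$. Since no merger is possible, this face $F(s)$ is unique. Every face labelled $\alpha$ is of this form.

If $s,t<\alpha$ lie above the same minimal element $\omega$, then (a) gives $F(s)=F(t)$; call this face $F(\omega)$. The function $F$ is now defined on all of $P_{<\alpha}$. It agrees on comparable elements, because they have a common minimal lower bound. As $P_{<\alpha}$ is connected, $F$ is constant.

So exactly one face is labelled $\alpha$. Dually, each minimal element labels exactly one vertex. ∎

## 4. The diffeomorphism

Fix a map given by Lemma 1, on a surface $M$.

Thickening the vertices to discs and the edges to bands gives a handle decomposition of $M$. Take an associated Morse function with all saddles on one level, and a descending gradient-like flow $\varphi_t$ that is linear near its zeros [8, §§3–4]. The flow has one zero $p_\sigma$ in each cell $\sigma$: a sink at each vertex, a saddle on each edge, and a source in each face.

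We draw the map so that $\sigma$ is the unstable manifold of $p_\sigma$. The stable manifold of $p_\sigma$ is then the dual cell $\sigma^*$. Recall that $\overline\sigma$ meets $\overline{\tau^*}$ only if $\tau\subset\overline\sigma$.

**Lemma 2.** *There is a smooth diffeomorphism $h$ of $M$, isotopic to the identity and equal to the identity near the zeros, such that:*

**(i)** *if $h(\overline\sigma)$ meets $\overline{\tau^*}$, then $\ell(\sigma)\ge\ell(\tau)$;*

**(ii)** *if $\sigma,\tau$ are cells of one corner and $\ell(\sigma)\ge\ell(\tau)$, then $h(\sigma)$ meets $\tau^*$;*

**(iii)** *$h(e)$ is transverse to $d^*$ for all edges $e,d$.*

*Proof.* The edges and dual edges cut $M$ into quadrilaterals, one for each corner. For a corner with vertex $v$, face $F$ and sides $e,d$, the quadrilateral is:

```
            e*
     p_e -------- p_F
      |            |
    e | ---------> | d*
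      |            |
      v --------- p_d
            d
```

Whenever $e\ne d$ and $\ell(e)\ge\ell(d)$, draw an arc across the quadrilateral from $e$ to $d^*$, as shown. If the labels are equal, this rule gives two crossing arcs, the second from $d$ to $e^*$. Choose all endpoints distinct from each other and from the zeros.

Surround each lone arc and each crossing pair by a thin connected open neighbourhood $D$. Take these neighbourhoods pairwise disjoint and away from the zeros.

A closed cell that meets the arc from $e$ to $d^*$ contains $e$. A closed dual cell that meets it contains $d^*$. So, for thin enough $D$,
$$\overline\sigma\text{ and }\overline{\tau^*}\text{ both meet }D\ \Longrightarrow\ \ell(\sigma)\ge\ell(e)\ge\ell(d)\ge\ell(\tau).$$
This also holds for a crossing pair, where $\ell(e)=\ell(d)$. Hence (i) holds for every $h$ obtained from the identity by an isotopy compactly supported in the sets $D$.

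On a connected surface, a compactly supported isotopy can take any one or two points to any prescribed distinct positions. So we can choose such an $h$ that takes the start of each arc to its end. By a local rotation, make $h(e)$ transverse to $d^*$ there. A small perturbation supported in the sets $D$ then gives (iii) and keeps these intersections.

This proves (ii) for two distinct sides. In the remaining cases $\sigma=\tau$, or $\sigma=F$, or $\tau=v$. Then $\sigma\cap\tau^*$ has points in every neighbourhood of some zero, where $h$ is the identity. ∎

Define
$$f=\varphi_T\circ h\circ\varphi_T .$$
We show that $f$ realises $P$ for all sufficiently large $T$.

## 5. The dynamics of $f$

### Choices made before $T$

By (i) and compactness, there is $\varepsilon>0$ such that (i) still holds when $\overline\sigma$ and $\overline{\tau^*}$ are replaced by their $\varepsilon$-neighbourhoods.

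Around each sink $v$ choose an open disc $U_v\subset v^*$ that is forward invariant under the flow. Around each source $p_F$ choose a backward invariant open disc $U_F\subset F$. Take them of diameter less than $\varepsilon$, and so small that $h$ is the identity on them.

Transport the linear coordinates at each saddle $p_e$ by the flow. The saddles lie on one level, so an orbit that leaves a small square around a saddle never enters such a square again. After rescaling time, we obtain disjoint invariant charts
$$N_e=\{|xy|<\delta\},\qquad \varphi_t(x,y)=(2^tx,\,2^{-t}y),$$
in which $e$ is the $x$-axis and $e^*$ is the $y$-axis.

Choose $L$ so that the points $(\pm L,0)$ lie in the discs $U_v$ and the points $(0,\pm L)$ lie in the discs $U_F$. After decreasing $\delta$, every point of $N_e$ with $|x|\ge L$ lies in some $U_v$, and every point with $|y|\ge L$ lies in some $U_F$.

### Step 1. Labels do not increase along orbits

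Put $\mu=4^{-T}$, and for large $T$ define open sets
$$O_v=\varphi_{-T}(U_v),\qquad O_F=\varphi_T(U_F),\qquad O_e=\{2^{-T}(x,y):|x|,|y|<L\}\subset N_e .$$
They cover $M$. Indeed, a point of $N_e\setminus O_e$ lies in some $O_v$ or $O_F$, by the choice of $L$. Also $U_F\subset O_F$. The complement of all the $N_e$ and $U_F$ is a compact set of points that flow to sinks, so it lies in $\bigcup O_v$ for large $T$.

If $z\in O_\sigma$, then $\varphi_T(z)$ is within $\varepsilon$ of $\sigma$, and $\varphi_{-T}(z)$ is within $\varepsilon$ of $\sigma^*$. This is immediate for vertices and faces. For an edge the two points are $(x,\mu y)$ and $(\mu x,y)$, so it holds for large $T$.

Since $h(\varphi_Tz)=\varphi_{-T}(fz)$, the choice of $\varepsilon$ gives the case $k=1$ of
$$z\in O_\sigma,\quad f^k(z)\in O_\tau,\quad k\ge1\quad\Longrightarrow\quad \ell(\sigma)\ge\ell(\tau).\tag{1}$$
The general case follows by induction, because the sets cover $M$.

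Each $p_\sigma$ is fixed by $f$. On $O_v$ we have $f=\varphi_{2T}$, so $v$ is a hyperbolic sink of $f$ whose basin contains $O_v$. Likewise $p_F$ is a hyperbolic source whose basin of repulsion contains $O_F$.

Let $K$ be the complement of all these basins. It is compact and invariant. It consists exactly of the points whose whole orbit stays in $\bigcup O_e$.

### Step 2. Coding $K$

A *crossing* from an edge $e$ to an edge $d$ is a point $c\in e$ with $h(c)\in d^*$. Neither $c$ nor $h(c)$ lies in a disc $U_v$ or $U_F$, so their coordinates have absolute value less than $L$. By (iii) and compactness there are finitely many crossings. Let $\Gamma$ be the directed graph whose nodes are the edges of the map and whose arrows are the crossings.

Near a crossing $c$, write $h(x,y)=(x',y')$ in the charts $N_e$ and $N_d$. Transversality says that $\partial x'/\partial x\neq0$ at $c$. So $(x',y)$ are local coordinates centred at $c$.

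Choose disjoint small closed squares $V_c$ in these coordinates, centred at the crossings and independent of $T$. On $V_c$ we have $\partial x'/\partial x\ne0$ and
$$(x,y')=g_c(x',y),$$
where $g_c$ is smooth with values in $(-L,L)^2$.

A sequence of points $z_n=2^{-T}(x_n,y_n)\in O_{e_n}$, $n\in\mathbb Z$, is an orbit of $f$ exactly when
$$h(x_n,\mu y_n)=(\mu x_{n+1},\,y_{n+1})\quad\text{for all }n.$$
For $\mu=0$ this equation describes a crossing. So by compactness, for small $\mu$, each point $(x_n,\mu y_n)$ lies in $V_{c_n}$ for a unique crossing $c_n$ from $e_n$ to $e_{n+1}$. Thus each point of $K$ has an *itinerary* $(c_n)$, a bi-infinite path in $\Gamma$.

The orbits with a given itinerary are exactly the solutions of
$$(x_n,\,y_{n+1})=g_{c_n}(\mu x_{n+1},\,\mu y_n),\qquad n\in\mathbb Z.\tag{2}$$
Take $\mu$ so small that $[-\mu L,\mu L]^2$ lies in the domain of every $g_c$ and $\mu\operatorname{Lip}(g_c)<1$ in the maximum norm. Then, for any bi-infinite path, (2) is the fixed point equation of a contraction of $([-L,L]^2)^{\mathbb Z}$ with the supremum metric. It therefore has exactly one solution.

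So the itinerary map is a bijection from $K$ to the space of bi-infinite paths. It is continuous because the $V_c$ are disjoint and closed. As $K$ is compact, **$f|_K$ is topologically conjugate to the shift on bi-infinite paths in $\Gamma$.**

### Step 3. $K$ is hyperbolic

Write $Dh=(h_{ij})$ on the squares $V_c$. The entries are bounded, and $h_{11}$ and $\det Dh$ are bounded away from zero, independently of $T$. At points of $K$,
$$Df=\begin{pmatrix}h_{11}/\mu&h_{12}\\ h_{21}&\mu h_{22}\end{pmatrix},\qquad (Df)^{-1}=\frac1{\det Dh}\begin{pmatrix}\mu h_{22}&-h_{12}\\-h_{21}&h_{11}/\mu\end{pmatrix}.$$
As $\mu\to0$, the quantity $|h_{11}|/\mu$ tends uniformly to infinity, while the other entries stay bounded. So (S3) applies for large $T$.

### Step 4. Basic sets and stability

By (b) and (ii), the edges labelled $s$ span a strongly connected subgraph of $\Gamma$. It has a loop at every node $e$, namely the crossing $p_e$. Let $\Lambda_s\subset K$ correspond to the paths in this subgraph. By Step 2, $\Lambda_s$ is compact, invariant and transitive, and its periodic points are dense in it.

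For a maximal or minimal element $a$, put $\Lambda_a=\{p_\sigma\}$, where $\sigma$ is the unique cell labelled $a$ given by (c). Then $p_\sigma\in\Lambda_{\ell(\sigma)}$ for every cell $\sigma$.

Every point outside these sets is wandering. This is clear in the basins of the sinks and sources. Any other orbit in $K$ passes from some $O_e$ to some $O_d$ with $\ell(e)>\ell(d)$. By (1), no point of the open set $O_e\cap f^{-1}(O_d)$ ever returns to it. Hence
$$\Omega(f)=\bigsqcup_{a\in P}\Lambda_a .$$
So $f$ satisfies Axiom A, and its basic sets are the $\Lambda_a$.

At a point outside $K$, the stable or the unstable manifold is open. At a point of $K$, they are tangent to the two lines of the hyperbolic splitting. So strong transversality holds, and $f$ is structurally stable by (S1).

### Step 5. The Smale order is $P$

The set $\bigcup_{\ell(\sigma)=a}O_\sigma$ is a neighbourhood of $\Lambda_a$. So if an orbit runs from $\Lambda_a$ to $\Lambda_b$, then $a\ge b$ by (1).

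Conversely, let $a>b$. By (a), some corner has cells $\sigma,\tau$ labelled $a,b$. By (ii) there is a point $w\in\sigma$ with $h(w)\in\tau^*$, chosen independently of $T$.

For large $T$, the points $\varphi_{-t}(w)$ and $\varphi_t(h(w))$ with $t\ge T$ all lie where $h$ is the identity. Hence $z=\varphi_{-T}(w)$ satisfies, as $k\to+\infty$,
$$f^{-k}(z)=\varphi_{-(2k+1)T}(w)\longrightarrow p_\sigma,\qquad f^{k}(z)=\varphi_{(2k-1)T}(h(w))\longrightarrow p_\tau .$$
Thus $\Lambda_a\ge\Lambda_b$.

The Smale order of $f$ is therefore $P$, and its maximal and minimal basic sets are fixed points. This proves the theorem. ∎

## 6. Proof of the addendum

The surface $M$ is oriented. The diffeomorphism $f$ is smooth and isotopic to the identity because $h$ and $\varphi_T$ are. Its sinks and sources are fixed.

Suppose that $P$ is connected and $|P|\ge3$. By (b) and (c), cells with the same label lie in one component of $M$. By (a), so do cells with comparable labels. Hence $M$ is connected.

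Let $q$ be the number of initial tori in Lemma 1. If $P$ has $i$ maximal, $j$ intermediate and $k$ minimal elements, then $q\le ij^2k\le|P|^4/64$, by the inequality of arithmetic and geometric means.

We start with $2q$ edges, so Stage 1 makes at most $2q$ moves. There are then at most $4q$ faces and vertices in total, so Stage 2 makes at most $4q$ moves. The final map has at most $8q$ edges. By Euler's formula its genus is at most $4q\le|P|^4/16$.

Finally, we may split a face by one move and merge the two halves by another. This adds two edges and preserves (a), (b) and (c), so it raises the genus by one. Hence every larger genus occurs. ∎
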